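\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\ep}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{\bf A short proof of existence for the porous\\ medium equation with nonlocal pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Stan, del Teso and V\'azquez on the existence of nonnegative weak solutions of $u_t=\nabla\cdot(u^{m-1}\nabla(-\Delta)^{-s}u)$ in $\RN$, with conservation of mass and both energy estimates. It uses one approximating problem and one limit, and it is the same for all $m>1$, $0<s<1$ and $N\ge1$. The flux is obtained as an absolutely convergent integral. The construction also gives the smoothing effect and solutions with measure data. The original definition of solution asks that $\nabla(-\Delta)^{-s}u$ be locally integrable by itself. We prove this when $(m-1)(1-2s)<2-2s$. Under the opposite strict inequality a one-dimensional example shows that this requirement has to be dropped.
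\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{model}
\left\{\begin{array}{ll}
\partial_tu=\nabla\cdot(u^{m-1}\nabla(-\Delta)^{-s}u)&\text{in }\RN\times(0,\infty),\\[1mm]
u(\cdot,0)=u_0&\text{in }\RN,
\end{array}\right.
\end{equation}
where $m>1$, $0<s<1$, $N\ge1$ and $u,u_0\ge0$. The density $u$ is driven by the nonlocal pressure $(-\Delta)^{-s}u$, and its mobility $u^{m-1}$ degenerates at vacuum. Our goal is an elementary construction of weak solutions that treats all the parameters at once.

The case $m=2$ goes back to Biler, Karch and Monneau \cite{BKM} for $N=1$ and to Caffarelli and V\'azquez \cite{CV}. Stan, del Teso and V\'azquez reached $m<3$ for decaying data in \cite{STV16}, and all $m>1$ in \cite[Theorem 2.2]{STV}, which is the result we prove again. Their construction starts in a ball and removes four regularizations in turn. It relies on the compactness theorems of Simon and of Rakotoson and Temam. The flux is identified in different ways for $m\le2$ and $m>2$, the second requiring Riesz transforms and a further distinction between $s<1/2$ and $s\ge1/2$.

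Two observations remove these steps. The first is the inequality
\begin{equation}\label{key}
\max\{a,b\}^{r-1}|a-b|\le|a^r-b^r|\qquad(a,b\ge0,\ r\ge1),
\end{equation}
which for $a\ge b$ just says $a^{r-1}b\ge b^r$. Write $\nabla(-\Delta)^{-s}u$ as a singular integral of differences of $u$ and bring the mobility inside. By \eqref{key} the integrand is bounded by differences of $u^m$, and these are controlled by the $L^p$ energy. The singularity of the kernel therefore contributes a uniformly small amount to the flux, however large $m$ is. The second observation is that if the kernel of $(-\Delta)^{1-s}$ is cut off at $|z|=\ep$, a viscosity of order $\ep^{2s}$ restores the lost dissipation. Cutoff and viscosity can then be removed together.

One clause in the definition of solution in \cite{STV} needs attention: the pressure gradient is required to be locally integrable even without the factor $u^{m-1}$. For $m>2$ the limit in \cite[Section 4.5.2]{STV} is taken after moving the operator off $u$, and this clause is not verified. We prove it when $s\ge1/2$ or $m<m^*+1$, where $m^*=(2-2s)/(1-2s)$. We also show that it is false in general when $s<1/2$ and $m>m^*+1$. All the other assertions of the theorem are proved without restriction.

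We now turn to related work. Successive regularizations are also used for more general equations by Nguyen and V\'azquez \cite{NV} and by Dao and D\'iaz \cite{DD}. Minimizing movements are used in \cite{LMS} for $m=2$ and in \cite{CN}, whose analysis relies on a concave mobility. Chodron de Courcel \cite{CdC} uses vanishing viscosity on the torus for $m<2$. Recently del Teso, G\'omez-Castro and Jakobsen \cite{dTGJ} proved convergence of a finite-volume scheme in bounded domains, for $N>2s$. They control the pressure gradient when $s\ge1/2$ or $m<m^*$, and use a dual formulation otherwise.

Several of our ingredients are borrowed. The two energy estimates, and the idea of regularizing $(-\Delta)^{1-s}$ in the factorization $(-\Delta)^{-s}=(-\Delta)^{-1}(-\Delta)^{1-s}$, come from \cite{STV}. Formula \eqref{Veps} is the Irving--Kirkwood way of writing a pair interaction as a divergence \cite{IK}. Replacing small jumps by a diffusion is familiar in probability \cite{AR}. Our proof of the smoothing effect is an integral version of the maximum principle argument of \cite{CdC}, which builds on \cite{CoV}. The counterexample uses the integrated equation of \cite{BKM,STV16}, a waiting time barrier (compare \cite{CGV} for $s=1$), and a commutator estimate in the spirit of \cite{DL}.

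\section{Statement of the main results}

We write $Q_T=\RN\times(0,T)$ and $\|\cdot\|_p$ for the norm of $L^p(\RN)$. The letter $V$ denotes the singular integral \eqref{V} that represents $\nabla(-\Delta)^{-s}$.

\begin{defn}\label{def}
Let $u_0\ge0$ be an integrable function or a finite measure. A function $0\le u\in L^\infty(0,\infty;L^1(\RN))$ is a weak solution of \eqref{model} if:
(i) the integral $Vu$ converges absolutely at almost every point where $u>0$;
(ii) the flux $F=u^{m-1}Vu$, taken to be $0$ where $u=0$, lies in $L^1_\loc(\RN\times[0,\infty))$;
(iii) for every $\phi\in C^1_c(\RN\times[0,\infty))$,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\RN}(u\phi_t-F\cdot\nabla\phi)\,dx\,dt+\int_{\RN}\phi(x,0)\,du_0(x)=0.
\end{equation}
\end{defn}

Definition 2.1 of \cite{STV} imposes the same identity on $(0,T)$. There the flux is the product of $u^{m-1}$ with the distribution $\nabla(-\Delta)^{-s}u$, which is assumed to satisfy
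\begin{equation}\label{P}
\nabla(-\Delta)^{-s}u\in L^1_\loc(Q_T).
\end{equation}
Whenever \eqref{P} holds the two fluxes coincide (Lemma \ref{agree}), so our solutions are then solutions in that sense.

\begin{theorem}\label{main}
Let $m>1$, $0<s<1$, $N\ge1$ and $0\le u_0\in L^1(\RN)\cap L^\infty(\RN)$. Problem \eqref{model} has a weak solution $u$, weakly continuous in time with values in $L^2(\RN)$, such that for every $t>0$:
\begin{enumerate}
\item \textbf{(Conservation of mass)} $\|u(t)\|_1=\|u_0\|_1$.
\item \textbf{($L^\infty$ estimate)} $\|u(t)\|_\infty\le\|u_0\|_\infty$.
\item \textbf{($L^p$ energy estimate)} For $1<p<\infty$ and $c_p=4p(p-1)/(m+p-1)^2$,
\begin{equation}\label{Lp}
\|u(t)\|_p^p+c_p\int_0^t\big\|(-\Delta)^{\frac{1-s}2}u^{\frac{m+p-1}2}\big\|_2^2\,dt'\le\|u_0\|_p^p.
\end{equation}
\item \textbf{(Second energy estimate)} With $E(f)=\frac12\|(-\Delta)^{-s/2}f\|_2^2$,
\begin{equation}\label{second}
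E(u(t))+\int_0^t\!\!\int_{\RN}u^{m-1}|Vu|^2\,dx\,dt'\le E(u_0).
\end{equation}
\end{enumerate}
In particular $u\in L^1(Q_T)\cap L^\infty(Q_T)$ and $(-\Delta)^{\frac{1-s}2}u^r\in L^2(Q_T)$ for all $r>m/2$ and $T>0$.
\end{theorem}

\begin{theorem}[\textbf{The pressure gradient}]\label{pressure}
{\rm(a)} If $(m-1)(1-2s)<2-2s$, the solution constructed in Theorem \ref{main} satisfies \eqref{P}. This includes all $s\ge1/2$ and all $m\le3$.

{\rm(b)} Let $N=1$ and $(m-1)(1-2s)>2-2s$. There is a continuous, compactly supported $u_0\ge0$ such that, for every $T>0$, no weak solution in the sense of \cite{STV} satisfies $u\in L^1(Q_T)\cap L^\infty(Q_T)$ and $(-\Delta)^{\frac{1-s}2}u^m\in L^2(Q_T)$.
\end{theorem}

\begin{theorem}[\textbf{Smoothing effect}]\label{smooth}
For $1\le p<\infty$ and $t>0$, the solution constructed in Theorem \ref{main} satisfies
\begin{equation}\label{sm}
\|u(t)\|_\infty\le C_{N,s,m,p}\,t^{-\gamma_p}\|u_0\|_p^{\delta_p},
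\end{equation}
where $\gamma_p=\frac{N}{(m-1)N+2p(1-s)}$ and $\delta_p=\frac{2p(1-s)}{(m-1)N+2p(1-s)}$.
\end{theorem}

\begin{theorem}[\textbf{Measure data}]\label{meas}
For every finite measure $\mu\ge0$ there is a weak solution with datum $\mu$ such that $\|u(t)\|_1=\mu(\RN)$ and $\|u(t)\|_\infty\le C_{N,s,m}t^{-\gamma_1}\mu(\RN)^{\delta_1}$ for all $t>0$. Estimates \eqref{Lp} and \eqref{second} hold on $(\tau,t)$ for all $t>\tau$, with $u(\tau)$ in place of $u_0$: the first for almost every $\tau>0$, the second for every $\tau>0$.
\end{theorem}

\begin{remark}
(a) The proof of Theorem \ref{main} is contained in Sections \ref{sec:fun} and \ref{sec:ex}. Theorem \ref{pressure} is proved in the Appendix.

(b) We understand $E(f)=\frac12(2\pi)^{-N}\int|\xi|^{-2s}|\hat f|^2d\xi$. If $N=1$ and $s\ge1/2$, this is infinite for nonzero $f\ge0$, so \eqref{second} carries no information, here as in \cite{STV}. Our construction never uses \eqref{second}.

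(c) In \cite[Theorem 5.2]{STV} the $L^p$ estimate for measure data is stated for every $\tau>0$. We obtain it only for almost every $\tau$. This does not affect Theorem \ref{main}.
\end{remark}

\section{Functional setting}\label{sec:fun}

\subsection{The fractional Laplacian and the nonlocal gradient}

Let $D_zf(x)=f(x+z)-f(x)$, and let $\eta_\rho$ be a standard radial mollifier supported in $|x|\le\rho$. The kernel of $(-\Delta)^{1-s}$ is $J(z)=C_{N,1-s}|z|^{-N-2+2s}$, normalized by $\int(1-\cos z\cdot\xi)J(z)\,dz=|\xi|^{2-2s}$. For $0<R\le\infty$ put
\[
[f]_R^2=\frac12\int_{|z|\le R}\|D_zf\|_2^2\,J(z)\,dz.
\]
By Plancherel's theorem, $[f]_\infty=\|(-\Delta)^{\frac{1-s}2}f\|_2$ for $f\in L^2$. With $k(z)=zJ(z)/(2-2s)$ and $f\in L^1$, set
\begin{equation}\label{V}
Vf(x)=\int_{|z|\le\rho}D_zf(x)\,k(z)\,dz+V^\rho f(x),\qquad V^\rho f(x)=\int_{|z|>\rho}f(x+z)\,k(z)\,dz,
\end{equation}
wherever the first integral converges absolutely. Since $k$ is odd, the choice of $\rho>0$ is irrelevant. This is the usual formula for $\nabla(-\Delta)^{-s}$, cf.\ \cite{BIK}, and it makes sense for all $N$ and $s$. We shall use that
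\begin{equation}\label{ker}
\int_{|z|\le\rho}|z|^2J\,dz=C\rho^{2s},\qquad k\mathbf 1_{\{|z|>\rho\}}\in L^q\cap L^\infty\quad\text{for }q=\frac N{N-s}.
\end{equation}

\subsection{Approximation of the nonlocal gradient}

For $0<\ep<1$ let $J_\ep=J\mathbf 1_{\{\ep<|z|\le1/\ep\}}$ and
\begin{equation}\label{Veps}
L_\ep f=-\int D_zf\,J_\ep(z)\,dz,\qquad V_\ep f(x)=\int\!\!\int_0^1z\,f(x+\theta z)\,d\theta\,J_\ep(z)\,dz.
\end{equation}

\begin{lemma}\label{approx}
{\rm(a)} $\|V_\ep f\|_p\le C\ep^{-1}\|f\|_p$ for $1\le p\le\infty$, and $\nabla\cdot V_\ep f=-L_\ep f$.

{\rm(b)} $V_\ep f(x)=\int f(x+z)k_\ep(z)\,dz$, where $k_\ep$ is odd, $|k_\ep|\le|k|$, and $k_\ep\to k$ pointwise as $\ep\to0$.

{\rm(c)} $V_\ep=\nabla K_\ep$, where $K_\ep$ is a Fourier multiplier whose symbol is bounded, nonnegative, and increases to $|\xi|^{-2s}$ as $\ep\downarrow0$.
\end{lemma}

\begin{proof}
Part (a) follows from $\int|z|J_\ep\le C/\ep$ and $\int_0^1z\cdot\nabla f(x+\theta z)\,d\theta=D_zf(x)$. The substitution $y=\theta z$ gives (b), with
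\[
k_\ep(y)=yJ(y)\int_0^1\theta^{1-2s}\mathbf 1_{\{\ep<|y|/\theta\le1/\ep\}}\,d\theta.
\]
This field is radial, so the symbol of $V_\ep$ is parallel to $\xi$. By (a) it equals $i\xi|\xi|^{-2}\int(1-\cos z\cdot\xi)J_\ep\,dz$, which proves (c).
\end{proof}

Letting $\ep\to0$ in (b) and (c) confirms that $V$ has symbol $i\xi|\xi|^{-2s}$ on test functions. By (b), $V_\ep$ splits as in \eqref{V} with $k_\ep$ in place of $k$. We call the second part $V_\ep^\rho$, and we put $V_0=V$, $V_0^\rho=V^\rho$.

\subsection{Estimate of the flux}

For $0\le f\in L^1\cap L^\infty$ define
\[
\mathcal N_\rho f=\int_{|z|\le\rho}f^{m-1}|D_zf|\,|k(z)|\,dz,\qquad
\Lambda(f)=\|f\|_1^{1/2}[f^{m-1/2}]_1+\|f\|_\infty^{m-1}\|f\|_1.
\]

\begin{lemma}\label{flux}
Let $\Lambda(f)<\infty$, $0\le\ep<1$ and $0<\rho\le1$. Then $Vf$ converges absolutely a.e.\ on $\{f>0\}$, and
\begin{gather}
f^{m-1}|V_\ep f-V_\ep^\rho f|\le\mathcal N_\rho f,\qquad\|\mathcal N_\rho f\|_1\le C\rho^s\Lambda(f),\label{near}\\
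\int f^{m-1}|V_\ep f|\,|\nabla\phi|\,dx\le C\Lambda(f)\big(\|\nabla\phi\|_\infty+\|\nabla\phi\|_{N/s}\big)\quad\text{for }\phi\in C_c^1(\RN),\label{fluxb}
\end{gather}
with $C=C(N,s)$.
\end{lemma}

\begin{proof}
For $a,b\ge0$, \eqref{key} and the mean value theorem give
\[
a^{m-1}|a-b|\le|a^m-b^m|\le2(a+b)^{1/2}|a^{m-1/2}-b^{m-1/2}|.
\]
We apply the Cauchy--Schwarz inequality in $x$, and then in $z$ using \eqref{ker}:
\[
\|\mathcal N_\rho f\|_1\le C\|f\|_1^{1/2}\int_{|z|\le\rho}\|D_zf^{m-1/2}\|_2\,|z|J\,dz\le C\rho^s\|f\|_1^{1/2}[f^{m-1/2}]_1.
\]
Since $|k_\ep|\le|k|$, this proves \eqref{near} and the absolute convergence. For \eqref{fluxb} take $\rho=1$ and note that $\|V^1_\ep f\|_q\le C\|f\|_1$ by \eqref{ker}. The exponent conjugate to $q$ is $N/s$.
\end{proof}

\section{Existence of weak solutions via one approximating problem}\label{sec:ex}

We may assume $M=\|u_0\|_\infty>0$. For $v\in\R$ let $\bar v=\min\{v_+,M\}$. Put $a(v)=\bar v^{m-1}$ if $m\ge2$, and $a(v)=\max\{\bar v^{m-1},\ep^2\}$ if $m<2$. In both cases $a$ is bounded and Lipschitz, and $0\le a(v)-v^{m-1}\le\ep^2$ on $[0,M]$. The approximating problem is
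\begin{equation}\tag{$P_\ep$}\label{Pe}
u_t=\nu\Delta u+\nabla\cdot\big(a(u)V_\ep\bar u\big),\quad u(0)=u_0,\qquad\nu=M^{m-1}\int_{|z|\le\ep}|z|^2J\,dz.
\end{equation}
By \eqref{ker}, $\nu=CM^{m-1}\ep^{2s}$.

\subsection{Existence of solutions of \eqref{Pe}}

We use the standard $L^2$ theory of the heat equation \cite[Chapter 3]{LM}. For $u_0\in L^2$ and $g\in L^2(Q_T)$, the problem $u_t=\nu\Delta u+\nabla\cdot g$, $u(0)=u_0$, has a unique solution in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2)$, and
\[
\|u(t)\|_2^2\le\|u_0\|_2^2+\frac1{2\nu}\int_0^t\|g\|_2^2\,dt'.
\]
The map $v\mapsto a(v)V_\ep\bar v$ is globally Lipschitz on $L^2$, because $V_\ep$ is bounded on $L^2$ and on $L^\infty$. So the Picard iteration converges in $C([0,T];L^2)$ for every $T$. It gives a global solution $u_\ep$ of \eqref{Pe} in the above class.

\subsection{Energy estimates}

Let $E_\ep(f)=\frac12\int fK_\ep f\,dx$.

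\begin{proposition}\label{est}
We have $0\le u_\ep\le M$ and $\|u_\ep(t)\|_1\le\|u_0\|_1$. For $0\le\tau<t$ and $1<p<\infty$,
\begin{gather}
\|u_\ep(t)\|_p^p+c_p\int_\tau^t\big[u_\ep^{\frac{m+p-1}2}\big]_{1/\ep}^2\,dt'\le\|u_\ep(\tau)\|_p^p,\label{Lpe}\\
E_\ep(u_\ep(t))+\int_\tau^t\!\!\int u_\ep^{m-1}|V_\ep u_\ep|^2\,dx\,dt'\le E_\ep(u_\ep(\tau)).\label{seconde}
\end{gather}
\end{proposition}

\begin{proof}
Write $u=u_\ep$. Let $\beta$ be convex and piecewise $C^2$, with $\beta''$ bounded and $\beta(0)=\beta'(0)=0$. Put $\psi(v)=\int_0^v\beta''a$. We test the equation with $\beta'(u)$; the chain rule in time is justified as usual by mollifying in $x$. The nonlocal term is $-\int\nabla\psi(u)\cdot V_\ep\bar u=-\int\psi(u)L_\ep\bar u$. Symmetrizing it, we get
\begin{equation}\label{ent}
\frac d{dt}\int\beta(u)\,dx=-\nu\int\beta''(u)|\nabla u|^2dx-\frac12\iint D_z\psi(u)\,D_z\bar u\,J_\ep\,dz\,dx.
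\end{equation}
Both terms are nonpositive, since $\psi$ and $v\mapsto\bar v$ are nondecreasing. The choice $\beta(v)=\operatorname{dist}(v,[0,M])^2$ gives $0\le u\le M$, so $\bar u=u$.

Next let $\Psi(v)=\int_0^v(\beta''(y)y^{m-1})^{1/2}dy$ on $[0,M]$. Since $(\Psi')^2\le\psi'$, the Cauchy--Schwarz inequality gives the Stroock--Varopoulos inequality
\begin{equation}\label{SV}
|D_z\Psi(u)|^2\le D_z\psi(u)\,D_zu.
\end{equation}
This handles $\ep<|z|\le1/\ep$. The remaining range is covered by the choice of $\nu$:
\begin{equation}\label{comp}
\int_{|z|\le\ep}\|D_z\Psi(u)\|_2^2J\,dz\le\|\nabla\Psi(u)\|_2^2\int_{|z|\le\ep}|z|^2J\,dz\le\nu\int\beta''(u)|\nabla u|^2dx.
\end{equation}
Hence $\frac d{dt}\int\beta(u)\le-[\Psi(u)]_{1/\ep}^2$. Take $\beta''(v)=\min\{p(p-1)|v|^{p-2},n\}$, integrate in time and let $n\to\infty$. Then $\beta(u)\uparrow u^p$ and $|D_z\Psi(u)|^2\uparrow c_p|D_zu^{(m+p-1)/2}|^2$, which proves \eqref{Lpe}. Letting $p\downarrow1$ with $\tau=0$ gives the $L^1$ bound.

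Finally, test with $K_\ep u\in L^2(0,T;H^1)$. By Lemma \ref{approx}(c),
\[
\frac d{dt}E_\ep(u)=-\nu\int\nabla u\cdot K_\ep\nabla u\,dx-\int a(u)|V_\ep u|^2dx\le-\int u^{m-1}|V_\ep u|^2dx.\qedhere
\]
\end{proof}

\subsection{Limit as $\ep\to0$}\label{sec:lim}

Here constants may depend on $u_0$, and we pass to subsequences without relabelling. Let $F_\ep=u_\ep^{m-1}V_\ep u_\ep$. By \eqref{Lpe} with $p=m$,
\begin{equation}\label{Lam}
\int_\tau^t\Lambda(u_\ep)\,dt'\le C\big((t-\tau)^{1/2}+(t-\tau)\big).
\end{equation}
Lemma \ref{approx}(a) gives $\|a(u_\ep)V_\ep u_\ep-F_\ep\|_1\le C\ep\|u_0\|_1$. So the equation reads
\begin{equation}\label{eqe}
\partial_tu_\ep=\nabla\cdot F_\ep+e_\ep,\qquad|\langle e_\ep(t),\phi\rangle|\le C_{N,s}(\nu+\ep)\|u_0\|_1\|\phi\|_{C^2}.
\end{equation}

\subsubsection{Existence of a limit}

By \eqref{eqe}, \eqref{fluxb} and \eqref{Lam}, the functions $t\mapsto\int u_\ep(t)\phi$ are equicontinuous for each $\phi\in C_c^\infty(\RN)$. Apply the Arzel\`a--Ascoli theorem for a countable dense set of $\phi$. We obtain a weakly continuous $u$, with $u(0)=u_0$, such that
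\begin{equation}\label{wk}
u_\ep(t)\rightharpoonup u(t)\quad\text{in }L^p(\RN)\text{ for every }t\ge0\text{ and }1<p<\infty.
\end{equation}
In particular $0\le u\le M$ and $\|u(t)\|_1\le\|u_0\|_1$.

By \eqref{key}, $|D_zu_\ep|^m\le|D_zu_\ep^m|$. Also $\eta_\rho\le C\rho^{2-2s}J$. So Jensen's inequality and \eqref{Lpe} with $p=m+1$ give, for $\rho\le1$,
\[
\int_0^T\|u_\ep-\eta_\rho*u_\ep\|_{2m}^{2m}\,dt\le C\rho^{2-2s}\int_0^T[u_\ep^m]_1^2\,dt\le C\rho^{2-2s}.
\]
For fixed $\rho$, \eqref{wk} shows that $\eta_\rho*u_\ep\to\eta_\rho*u$ pointwise and boundedly. Hence $u_\ep\to u$ in $L^{2m}_\loc(\RN\times[0,\infty))$, and we may assume that $u_\ep\to u$ a.e.

Estimate \eqref{Lp} now follows from \eqref{Lpe}, by \eqref{wk} for the first term and Fatou's lemma for the second. As a consequence $u$ satisfies \eqref{Lam} too.

\subsubsection{The limit is a weak solution}

Lemma \ref{flux} applies to $u(t)$ for a.e.\ $t$, so (i) and (ii) of Definition \ref{def} hold. Fix $\rho\le1$. By Lemma \ref{approx}(b) and \eqref{ker}, $k_\ep\to k$ in $L^q(\{|z|>\rho\})$. Together with \eqref{wk}, this shows that $V_\ep^\rho u_\ep\to V^\rho u$ pointwise and boundedly. Therefore $u_\ep^{m-1}V_\ep^\rho u_\ep\to u^{m-1}V^\rho u$ in $L^1(B)$ for every bounded $B\subset Q_T$. By \eqref{near} and \eqref{Lam},
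\[
\limsup_{\ep\to0}\|F_\ep-F\|_{L^1(B)}\le\sup_\ep\|\mathcal N_\rho u_\ep\|_{L^1(Q_T)}+\|\mathcal N_\rho u\|_{L^1(Q_T)}\le C_T\rho^s.
\]
Since $\rho$ is arbitrary, $F_\ep\to F$ in $L^1(B)$. Passing to the limit in \eqref{eqe} gives \eqref{weak} for smooth $\phi$, and by density for $\phi\in C^1_c$.

\subsubsection{Conservation of mass and the second energy estimate}

Take $\phi_R(x)=\phi(x/R)$, where $\phi\in C_c^\infty$, $0\le\phi\le1$ and $\phi=1$ near $0$. By the equation and \eqref{fluxb}, for every $t$,
\[
\Big|\int(u(t)-u_0)\phi_R\,dx\Big|\le C(R^{-1}+R^{s-1})\int_0^t\Lambda(u)\,dt'.
\]
Letting $R\to\infty$ proves conservation of mass.

We may assume that $F_\ep\to F$ a.e. Then $u_\ep^{m-1}|V_\ep u_\ep|^2\to u^{m-1}|Vu|^2$ a.e.\ on $\{u>0\}$, and Fatou's lemma applies to the integral in \eqref{seconde}. By Lemma \ref{approx}(c) and \eqref{wk} we have $E_\ep(u_0)\le E(u_0)$ and, for fixed $\ep'$,
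\[
\liminf_{\ep\to0}E_\ep(u_\ep(t))\ge\liminf_{\ep\to0}E_{\ep'}(u_\ep(t))\ge E_{\ep'}(u(t)).
\]
Letting $\ep'\downarrow0$ gives \eqref{second}. The last assertion of the theorem is \eqref{Lp} with $p=2r+1-m$. Theorem \ref{main} is proved. \qed

\section{Smoothing effect and solutions with measure data}

Theorem \ref{smooth} follows from \eqref{wk} and the next lemma.

\begin{lemma}\label{sme}
Given $u_0$, $p$ and $T$, the function $u_\ep$ satisfies \eqref{sm} on $(0,T]$ for all small enough $\ep$.
\end{lemma}

\begin{proof}
Write $u=u_\ep$, $A=\|u_0\|_p$ and $\lambda=2p(1-s)/N$. For $\ell>0$, choose $\rho$ so that the annulus $\{\rho<|z|<2\rho\}$ has measure $(2A/\ell)^p$. By H\"older's inequality, the mean of $u(t)$ over any translate of it is at most $\ell/2$. Thus, provided $\ep\le\rho\le1/(2\ep)$,
\[
\int(\ell-u(x+z,t))_+J_\ep(z)\,dz\ge c\,\ell\rho^{2s-2}=c_0A^{-\lambda}\ell^{1+\lambda},\qquad c_0=c_0(N,s,p)>0.
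\]
Let $\ell(t)$ solve $\ell'=-c_0A^{-\lambda}\ell^{m+\lambda}$, $\ell(0)=M$. For small $\ep$ the proviso holds throughout $[0,T]$.

We use \eqref{ent} with $\beta=\frac12(v-\ell(t))_+^2$, which produces the additional term $-\ell'\int(u-\ell)_+$. Here $\psi(u)\ge\ell^{m-1}(u-\ell)_+$. In the double integral keep only the pairs of points at which $u$ lies on opposite sides of $\ell$. This gives
\[
\frac d{dt}\int\tfrac12(u-\ell)_+^2\,dx\le\big(-\ell'-c_0A^{-\lambda}\ell^{m+\lambda}\big)\int(u-\ell)_+\,dx=0.
\]
Hence $u\le\ell(t)\le C(A^\lambda/t)^{1/(m-1+\lambda)}$, which is \eqref{sm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meas}]
Assume $\mu\ne0$. Let $u_n$ solve $(P_{\ep_n})$ with datum $\eta_{1/n}*\mu$. We choose $\ep_n$ so small that $\nu+\ep_n\le1/n$ and Lemma \ref{sme} holds with $p=1$ and $T=n$.

\step{I. Convergence for $t>0$.} The bounds of Proposition \ref{est} are uniform for large $n$ on each $[\tau,T]$ with $\tau>0$. Section \ref{sec:lim} and a diagonal argument give a limit $u$ such that \eqref{wk} holds for $t>0$, $u_n\to u$ a.e., and the fluxes converge in $L^1_\loc(\RN\times(0,\infty))$. The smoothing bound passes to $u$.

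\step{II. The initial time.} Put $\delta=\delta_1=1-(m-1)\gamma_1>0$. For $t\le n$ we have $\|u_n(t)\|_\infty^{m-1}+\|u_n(t)\|_m^m\le Ct^{\delta-1}$. Then \eqref{Lpe} with $p=m$ gives $\int_t^{2t}[u_n^{m-1/2}]_1\,dt'\le Ct^{\delta/2}$. Summing over dyadic intervals,
\[
\int_0^\tau\Lambda(u_n)\,dt\le C\tau^{\delta/2}\qquad(\tau\le1).
\]
The same bound holds for $u$, by Fatou's lemma. By \eqref{fluxb}, the times $t<\tau$ contribute uniformly little to the weak formulation. So \eqref{weak} holds with datum $\mu$, and conservation of mass follows as before.

\step{III. Energy estimates.} The left-hand sides of \eqref{Lpe} and \eqref{seconde} are treated as before. For a.e.\ $\tau$ we have $u_n(\tau)\to u(\tau)$ a.e. As no mass is lost, the convergence holds in $L^1$, and so in every $L^p$ with $p<\infty$. This gives the first estimate.

For every $\tau>0$, \eqref{wk} and conservation of mass imply that $\hat u_n(\tau)\to\hat u(\tau)$ pointwise and boundedly. If $N>2s$, this and the $L^2$ bound give $E_{\ep_n}(u_n(\tau))\le E(u_n(\tau))\to E(u(\tau))$. If $N\le2s$, then $E(u(\tau))=\infty$ and there is nothing to prove.
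\end{proof}

\section{Comments and open problems}

\noindent$\bullet$ \textbf{The dual formulation.} For $m>2$, the flux term is handled in \cite{STV} by moving the operator onto $g=u^{m-1}\nabla\phi$, with $\phi$ smooth. Our solutions satisfy that formulation too. Indeed, $g\in L^2(0,T;H^{1-s})$ by \eqref{Lp}, so $\int_{|z|\le1}|D_zg||k|\,dz\in L^2(Q_T)$. Dominated convergence in $\iint g\cdot V_\ep u=-\iint u\,V_\ep\cdot g$ then gives $\iint F\cdot\nabla\phi=-\iint u\,\nabla\cdot(-\Delta)^{-s}g$.

\medskip\noindent$\bullet$ \textbf{The threshold.} Theorem \ref{pressure} does not decide \eqref{P} when $s<1/2$ and $m=m^*+1$. Above this value we have a counterexample only for $N=1$.

\medskip\noindent$\bullet$ \textbf{Uniqueness and propagation.} We do not know whether our solutions coincide with those constructed in \cite{STV}, and we have not studied their speed of propagation.

\section{Appendix: the pressure gradient}

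\subsection{Agreement of the two definitions}

For $f\in L^1$, the distribution $\nabla(-\Delta)^{-s}f$ is $\phi\mapsto-\int fV\phi$.

\begin{lemma}\label{agree}
Let $f\in L^1(\RN)$. If $\nabla(-\Delta)^{-s}f\in L^1_\loc$, it equals $Vf$ at almost every point where \eqref{V} converges absolutely. If $\int_{|z|\le1}|D_zf||k|\,dz\in L^1_\loc$, then $\nabla(-\Delta)^{-s}f=Vf\in L^1_\loc$.
\end{lemma}

\begin{proof}
We have $\eta_\rho*\nabla(-\Delta)^{-s}f(x)=\int f(x+z)k^\rho(z)\,dz$ with the odd kernel $k^\rho(z)=V\eta_\rho(-z)$. For $|z|>2\rho$ this kernel equals $\eta_\rho*k$, and by scaling $|k^\rho|\le C\rho^{-N-1+2s}$ everywhere. So $|k^\rho|\le C|k|$ and $k^\rho\to k$ pointwise as $\rho\to0$. Split the integral as in \eqref{V}, at radius $1$. Both claims follow by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{pressure}(a)}

Let $\chi(x)=\exp(-\sqrt{1+|x|^2})$. It suffices to find $r\ge1$ with $2r(1-2s)<2-2s$ and
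\begin{equation}\label{Dr}
\mathcal D(u):=\int_0^T\!\!\iint_{|z|\le1}\chi(x)|D_zu^r|^2J\,dz\,dx\,dt<\infty.
\end{equation}
Indeed, Young's inequality and \eqref{key} give $|D_zu||z|\le|D_zu^r|^2+|z|^{2r/(2r-1)}$. The last exponent exceeds $2-2s$, so $\chi|D_zu||k|$ is integrable over $Q_T\times\{|z|\le1\}$, and Lemma \ref{agree} applies.

If $s\ge1/2$ or $m<m^*$, we can choose such an $r>m/2$, and \eqref{Dr} follows from \eqref{Lp}.

There remains the case $2<m^*\le m<m^*+1$. Choose $\max\{2,m-1\}<2r<m^*$, so that $p=2r+1-m\in(0,1)$. Write $u=u_\ep$, with $\ep$ so small that $\nu\le1$. Test \eqref{Pe} with $\chi\beta'(u)$, where $\beta''=\min\{v^{p-2},n\}$ and $\beta'(M)=\beta(0)=0$. With $\psi$ as before,
\[
\frac d{dt}\int\chi\beta(u)+\nu\int\chi\beta''(u)|\nabla u|^2+\int\chi\psi(u)L_\ep u
=\nu\int\beta(u)\Delta\chi+\int(\psi-\beta'a)(u)\,\nabla\chi\cdot V_\ep u.
\]
On $[0,M]$ we have $|\beta|\le C$, $|\beta'a|\le Cv^{2r-1}$, and $\psi\uparrow v^{2r-1}/(2r-1)$ as $n\to\infty$. Hence
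\begin{equation}\label{loc}
\nu\iint_{Q_T}\chi u^{p-2}|\nabla u|^2+\frac1{2r-1}\iint_{Q_T}\chi u^{2r-1}L_\ep u\le C+C\iint_{Q_T}\chi u^{2r-1}|V_\ep u|.
\end{equation}
Symmetrize the second term and use
\[
D_z(\chi u^{2r-1})=\chi D_zu^{2r-1}+u^{2r-1}(\cdot+z)D_z\chi.
\]
The first piece, together with the viscous term, is at least $c\,\mathcal D(u)$. This follows as in \eqref{SV} and \eqref{comp}, because $\chi(x+z)$ and $\chi(x)$ are comparable for $|z|\le1$.

In the second piece and on the right of \eqref{loc}, the range $|z|>1$ contributes at most $C$. For $|z|\le1$ we have $|D_z\chi|\le C|z|\chi$ and, by \eqref{key},
\[
\max\{u,u(\cdot+z)\}^{2r-1}|D_zu|\le|D_zu^{2r}|\le2M^r|D_zu^r|.
\]
By the Cauchy--Schwarz inequality this range contributes at most $C\mathcal D(u)^{1/2}$. Thus $\mathcal D(u_\ep)\le C+C\mathcal D(u_\ep)^{1/2}$, with $C$ independent of $\ep$. Since $u_\ep^r\in L^2(0,T;H^1)$, the quantity $\mathcal D(u_\ep)$ is finite, and so it is uniformly bounded. Fatou's lemma gives \eqref{Dr}. \qed

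\subsection{Proof of Theorem \ref{pressure}(b)}

Now $N=1$, $s<1/2$ and $m>3$. The hypothesis says that
\[
\kappa:=\frac{2-2s}{m-1}<1-2s.
\]
Divide each interval $[2^{-j},2^{1-j}]$, $j\ge1$, into cells of length $h_j=2^{-j^2}$. Let $Z$ consist of their endpoints together with $\R\setminus(0,1)$, and set
\[
u_0(x)=\operatorname{dist}(x,Z)^\kappa.
\]
Suppose that $u$ is a solution as in the statement, and let $P\in L^1_\loc(Q_T)$ be its pressure gradient. We show that the oscillations of $u_0$ persist for a fixed time, and that they are too fast for $P$ to be locally integrable. In this proof $L=(-\Delta)^{1-s}$, and a subscript $\rho$ denotes convolution in $x$ with $\eta_\rho$.

\step{I. The integrated equation.} Put $f=u^m$ and $G=\int_\R|D_zf||k|\,dz$. Since $k$ is now integrable at infinity, $G\in L^2(Q_T)$. By \eqref{key} and Lemma \ref{agree}, the flux $F=u^{m-1}P$ satisfies $|F|\le G$. Define
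\[
v_0(x)=\int_{-\infty}^xu_0,\qquad v=v_0+\int_0^tF\,dt'.
\]
The weak formulation gives $v_x=u$. So $v-v_0$ is uniformly Lipschitz in $x$ and lies in $C([0,T];L^2)$. It is therefore continuous, and it tends to $0$ as $|x|\to\infty$, uniformly in $t$. Since $k'=-J$ away from $0$, integration by parts gives $P_\rho=Vu_\rho=-Lv_\rho$.

Let $\alpha=1/2-s$ and $\omega(\rho,t)=\sup_{|x-y|\le2\rho}|f(x,t)-f(y,t)|$. For a.e.\ $t$,
\begin{equation}\label{mor}
\omega\le C\rho^\alpha[f]_\infty,\qquad\omega=o(\rho^\alpha)\ \text{ as }\rho\to0,\qquad G_\rho\le C\rho^{-\alpha}[f]_\infty.
\end{equation}
The first bound is the embedding $H^{1-s}(\R)\subset C^\alpha(\R)$, and the second follows from it by density of smooth functions. For the third, split $G$ at $|z|=\rho$. The inner part has $L^2$ norm at most $C\rho^s[f]_\infty$, while $\|\eta_\rho\|_2=C\rho^{-1/2}$. The outer part is estimated pointwise by the first bound.

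\step{II. A barrier.} For $\sigma>0$ let $R=\sqrt{y^2+\sigma^2}$ and $\Phi(y)=(y+R)^{1+\kappa}$. Then
\[
\Phi'=(1+\kappa)\Phi/R>0,\qquad\Phi\le CR^{1+\kappa},\qquad|\Phi''|\le CR^{\kappa-1}.
\]
Splitting the integral for $L\Phi$ at $|z|=R/2$, and using $\kappa<1-2s$, we find $|L\Phi|\le CR^{\kappa-1+2s}$. Also $(\Phi')^{m-1}\le C\Phi R^{\kappa(m-2)-1}$. By the definition of $\kappa$ it follows that $(\Phi')^{m-1}|L\Phi|\le C_0\Phi$, with $C_0$ independent of $\sigma$.

Let $B=2^mC_0$, $t_0=\min\{1/B,T/2\}$ and $x_0\in Z$. The function $\varphi=(1+Bt)\Phi(x-x_0)$ satisfies
\begin{equation}\label{bar}
\varphi_x^{m-1}|L\varphi|\le\varphi_t\qquad\text{for }t\le t_0.
\end{equation}

\step{III. Comparison.} We claim that $w=v-v_0(x_0)-\sigma-\varphi\le0$ for $t\le t_0$. Since $u_0\le|x-x_0|^\kappa$, we have $w\le-\sigma$ at $t=0$. For $\rho\le1$ and $t\le t_0$, $w_\rho$ is negative outside a fixed compact interval. So $g_\rho(t)=\max_x(w_\rho)_+$ is absolutely continuous, with $g_\rho(0)=0$. At a.e.\ time when $g_\rho>0$, we have $g_\rho'=F_\rho-(\varphi_t)_\rho$ at a maximum point $\bar x$. At that point
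\[
b:=u_\rho=(\varphi_x)_\rho\ge b_0>0,\qquad P_\rho=-Lv_\rho\le-L\varphi_\rho,
\]
with $b_0$ independent of $\rho$ and $t$. By \eqref{bar} and uniform continuity, $b^{m-1}P_\rho\le(\varphi_t)_\rho+o(1)$ at $\bar x$, uniformly in $t$ as $\rho\to0$.

The continuous function $u(t)$ takes the value $b$ in $[\bar x-\rho,\bar x+\rho]$. If $\omega\le b_0^m/2$, then on this interval $u^m\ge b_0^m/2$ and
\[
|F-b^{m-1}P|=|1-(b/u)^{m-1}|\,|F|\le C\omega G.
\]
So in this case $g_\rho'\le C\omega G_\rho(\bar x)+o(1)$. If $\omega>b_0^m/2$, we simply have $g_\rho'\le G_\rho(\bar x)\le C\omega G_\rho(\bar x)$. By \eqref{mor}, $\omega\sup_xG_\rho$ is bounded by $C[f]_\infty^2\in L^1(0,T)$ and tends to $0$ for a.e.\ $t$. Hence $g_\rho\to0$, and the claim follows.

Let $\sigma\to0$, and apply the same argument to the reflected solution $u(-x,t)$. We obtain
\begin{equation}\label{wait}
|v(x,t)-v_0(x_0)|\le8|x-x_0|^{1+\kappa}\qquad(x_0\in Z,\ x\in\R,\ t\le t_0).
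\end{equation}

\step{IV. The contradiction.} Let $U$ be the time average of $u$ over $(t_0/2,t_0)$. Take $\zeta\in C_c^\infty(\R)$ with $\zeta=1$ on $[0,1]$. The distribution $VU$ is locally integrable, so
\[
V(\zeta U)=\zeta\,VU+\int D_z\zeta\;U(\cdot+z)\,k(z)\,dz\in L^1(\R).
\]
The inverse of $V$ is convolution with $H(x)=c\operatorname{sign}(x)|x|^{-2s}$, and $\|D_zH\|_1=C|z|^{1-2s}$. Therefore
\begin{equation}\label{up}
\|D_z(\zeta U)\|_1\le C|z|^{1-2s}.
\end{equation}

On the other hand, consider a cell $I=[x_0,x_0+h]$ and its part $I'=[x_0,x_0+\theta h]$. By \eqref{wait}, $\int_IU=\int_Iu_0=c_\kappa h^{1+\kappa}$ and $\int_{I'}U\le8(\theta h)^{1+\kappa}$. For a fixed small $\theta>0$,
\[
\int_I\!\int_I|U(y)-U(x)|\,dy\,dx\ge\theta h\int_IU-h\int_{I'}U\ge c\,h^{2+\kappa}.
\]
Sum over the $2^{-j}/h_j$ cells of length $h_j$ and use \eqref{up}:
\[
c\,2^{-j}h_j^{1+\kappa}\le\int_{|z|\le h_j}\|D_z(\zeta U)\|_1\,dz\le Ch_j^{2-2s}.
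\]
Since $h_j=2^{-j^2}$ and $\kappa<1-2s$, this fails for large $j$. \qed

\end{document}
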